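\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bp}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\so}{\mathscr O}
\newcommand{\sch}{\mathscr H}
\newcommand{\sci}{\mathscr I}
\newcommand{\scf}{\mathscr F}
\newcommand{\scg}{\mathscr G}
\newcommand{\sce}{\mathscr E}
\newcommand{\sck}{\mathscr K}
\newcommand{\hT}{\widehat T}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}

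\title[Interpolation in almost minimal degree]{Interpolation Problems: Del Pezzo Manifolds and Varieties of Almost Minimal Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that del Pezzo surfaces and their higher dimensional analogues satisfy strong interpolation, in every characteristic. In characteristic zero, we determine exactly which collections of general linear spaces can be met by a smooth variety of almost minimal degree. Interpolation fails only for an explicit range of projected scrolls.
\end{abstract}

\maketitle

\section{Introduction}

Five points in the plane lie on a conic, and $n+3$ general points of $\bp^n$ lie on a rational normal curve. In both cases the number of points is the one predicted by counting parameters. The interpolation problem asks for which other varieties this count can be trusted.

We use the terminology of Landesman and Patel \cite{LP}. By a {\bf family} we mean an integral, closed, $\PGL_{n+c+1}$-invariant subscheme $\sch$ of the Hilbert scheme of $\bp^{n+c}$ whose general member is a smooth irreducible variety of dimension $n$. Write
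\[
D=\dim\sch=qc+r,\qquad 0\le r<c .
\]
Given integers $1\le\lambda_1,\dots,\lambda_m\le c$, the family satisfies {\bf $\lambda$-interpolation} if some member meets $m$ general linear spaces of dimensions $c-\lambda_1,\dots,c-\lambda_m$. The incidence correspondence is irreducible, so the member can then be taken smooth. The family satisfies
\begin{enumerate}
\item {\bf weak interpolation} if this holds for $\lambda=(c^q)$, that is, for $q$ general points;
\item {\bf interpolation} if it holds for $\lambda=(c^q,r)$, where $r$ is omitted if it is zero;
\item {\bf strong interpolation} if it holds whenever $\sum\lambda_i\le D$.
\end{enumerate}

The main theorem of \cite{LP} says that anticanonically embedded del Pezzo surfaces satisfy weak interpolation in characteristic zero. We strengthen the conclusion, allow any dimension, and remove the hypothesis on the characteristic.

\begin{theorem}\label{thm:main}
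Over an algebraically closed field of any characteristic, all anticanonically embedded del Pezzo surfaces satisfy strong interpolation. More generally, so does every family of del Pezzo manifolds in Table~\ref{table}.
\end{theorem}

Del Pezzo manifolds have {\bf almost minimal degree}: they are nondegenerate, of degree $d=c+2$. The smooth varieties of almost minimal degree that are not linearly normal are the isomorphic projections, from a point, of the Veronese surface and of rational normal scrolls. We call the latter {\bf projected scrolls}. They exist exactly when $c\ge n+1$. For them there is one obstruction beyond the parameter count.

\begin{theorem}\label{thm:projections}
The following hold over an algebraically closed field of any characteristic.
\begin{enumerate}
\item Projected Veronese surfaces in $\bp^4$ satisfy strong interpolation.
\item Let $n\ge2$ and $c\ge n+1$. Projected scrolls of dimension $n$ in $\bp^{n+c}$ form a family of dimension $D=c^2+(2n+3)c+3n-1$. It satisfies $\lambda$-interpolation if and only if
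\[
\sum_i\lambda_i\le D\qquad\text{and}\qquad\sum_i(\lambda_i-1)\le c^2+(2n+2)c-3 .
\]
\end{enumerate}
\end{theorem}

A variety lying on a unique component of the Hilbert scheme is said to satisfy a form of interpolation if that component does. The two theorems give a complete classification.

\begin{corollary}\label{cor:classification}
In characteristic zero, let $X\subset\bp^{n+d-2}$ be a smooth, irreducible, nondegenerate variety of dimension $n\ge2$ and degree $d$. Then $X$ satisfies strong interpolation, unless $X$ is a projected scroll and
\[
n=3,\ d\ge10,\qquad\text{or}\qquad n=4,\ d\ge8,\qquad\text{or}\qquad n\ge5 .
\]
In these cases $X$ does not satisfy interpolation.
\end{corollary}

These results answer three questions from \cite{LP}. The existence part of Question~1, on strong interpolation for del Pezzo surfaces, has a positive answer. So does Question~3, on all smooth surfaces of degree $d$ in $\bp^d$. Question~5, on almost minimal degree in higher dimension, has a negative answer, and Corollary~\ref{cor:classification} lists all smooth counterexamples. Even weak interpolation can fail, as Example~\ref{ex:counter} shows.

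\subsection{Interpolation: what is known}

\subsubsection{Curves}
Nonspecial curves were treated in characteristic zero by Atanasov, Larson and Yang \cite{ALY}, and all Brill--Noether curves in every characteristic by Larson and Vogt \cite{LV}. We need two cases. For a vector bundle $\sce$ on an irreducible projective variety, let $h^0_m(\sce)$ be the dimension of the space of sections vanishing at $m$ general points.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{LV}}]\label{thm:LV}
In any characteristic, the normal bundle of a general elliptic normal curve $E\subset\bp^{d-1}$ satisfies
\[
h^0_m(N_E)=\max\{0,\ d^2-(d-2)m\}.
\]
Also, eight general points of $\bp^3$ lie on a smooth rational quartic.
\end{theorem}

Since $m\ge1$ general points of $E$ define a general line bundle of degree $m$, the same formula computes $h^0(N_E\otimes L^{-1})$ for a general $L\in\Pic^mE$.

\subsubsection{Higher dimensional varieties}
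Coble \cite{Cob} proved interpolation for the Veronese surface, and Coskun \cite{Cos} for surface scrolls. Landesman extended this to all smooth varieties of minimal degree. We use his result for scrolls.

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 2.3]{Lan}}]\label{thm:Lan}
In any characteristic, the smooth rational normal scrolls of degree $e$ and dimension $s$ form a family of dimension $(e+s)^2-s^2-3$, and this family satisfies interpolation.
\end{theorem}

Landesman and Patel record interpolation for del Pezzo surfaces of degrees $3,4,5,9$ and leave degrees $6,7,8$ open. They also treat complete intersections of forms of equal degree. Since then, Deopurkar and Patel \cite{DP} have shown that $4246$ del Pezzo surfaces of degree $9$ pass through $13$ general points. Shang \cite{Sha} has proved interpolation over $\mathbb C$ for quadratic Veronese varieties of odd dimension, which include the del Pezzo threefold of degree $8$.

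\subsection{Approaches to the proof}
Our main approach is to place most of the points on a hyperplane section and work upward from elliptic normal curves. Lemma~\ref{lem:horace} does this for sections of the normal bundle. It is a form of the differential Horace method of Alexander and Hirschowitz \cite{AH}; see \cite{HS} for the use of this method with vector bundles. Lemma~\ref{lem:two} instead moves the varieties themselves, and so is not affected by inseparability. Placing all but two points in a hyperplane is also a step in \cite{Lan}, where the variety then becomes reducible. Ours stay smooth.

A second approach is to place the points on two rational curves on which the normal bundle is balanced. This idea, and the curve we use for $\nu_2(\bp^3)$, come from \cite{Sha}.

Finally, a projected scroll is a divisor on a rational normal scroll \cite{BS,Par}. The larger scroll accounts for every failure of interpolation. The same kind of obstruction occurs for curves of genus $2$ in \cite{ALY,LV}. We do not use the main theorem of \cite{LP}.

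\subsection{Main results of this paper}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||l|c|c|c|c|}
\hline
Degree & Variety & $n$ & $D$ & $q$ & $r$\\ \hline\hline
$3$ & cubic hypersurface & $\ge2$ & $\binom{n+4}{3}-1$ & $D$ & $0$\\ \hline
$4$ & intersection of two quadrics & $\ge2$ & $2\binom{n+4}{2}-4$ & $D/2$ & $0$\\ \hline
$5$ & linear section of $\Gr(2,5)$ & $2,\dots,6$ & $10n+15$ & $\lfloor D/3\rfloor$ & $n\bmod3$\\ \hline
$6$ & $\bp^2$ blown up in three points & $2$ & $46$ & $11$ & $2$\\
 & $\bp^1\times\bp^1\times\bp^1$ & $3$ & $54$ & $13$ & $2$\\
 & hyperplane section $\Fl$ of $\bp^2\times\bp^2$ & $3$ & $55$ & $13$ & $3$\\
 & $\bp^2\times\bp^2$ & $4$ & $64$ & $16$ & $0$\\ \hline
$7$ & $\bp^2$ blown up in two points & $2$ & $59$ & $11$ & $4$\\
 & $\bp^3$ blown up in one point & $3$ & $68$ & $13$ & $3$\\ \hline
$8$ & $\F_0$ or $\F_1$ (two families) & $2$ & $74$ & $12$ & $2$\\
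 & $\nu_2(\bp^3)$ & $3$ & $84$ & $14$ & $0$\\ \hline
$9$ & $\nu_3(\bp^2)$ & $2$ & $91$ & $13$ & $0$\\ \hline
\end{tabular}
\vspace{.3cm}
\caption{The del Pezzo manifolds. Each is smooth and linearly normal, with canonical bundle $\so(1-n)$ and codimension $c=d-2$.}
\label{table}
\end{table}

Each entry of Table~\ref{table} defines a family, by taking the closure in the Hilbert scheme. For $d\ge6$ this is the closure of one orbit, so $D=\dim\PGL_{n+c+1}-\dim\operatorname{Aut}X$. The table contains all anticanonically embedded del Pezzo surfaces in every characteristic. We use its completeness in higher dimension only in characteristic zero.

For a family $\sch$, choose $m$ general points on a general member $X$. Let $f(m)$ be the dimension at $[X]$ of the locus of members containing these points. Appendix~\ref{app} shows that $f(m)\le h^0_m(N_X)$, and that strong interpolation is equivalent to
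\begin{equation}\label{eq:goal}
f(q)\le r\qquad\text{and}\qquad f(q+1)=0 .
\end{equation}
The first condition is weak interpolation. It implies the second when $r\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming the later sections]
In degrees $3$ and $4$, the variety $X$ is cut out by a $c$-dimensional subspace of a space of forms, say of dimension $\beta$. Thus $D=c(\beta-c)$. The forms vanishing at $\beta-c$ general points of $X$ are exactly those in the subspace, so $f(\beta-c)=0$.

Degrees $5$ and $6$ are Theorems~\ref{thm:5} and~\ref{thm:6}. The surfaces of degrees $7,8,9$ are Theorem~\ref{thm:789}. The threefolds of degrees $8$ and $7$ are Theorems~\ref{thm:v2} and~\ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}, assuming the later sections]
If $X$ is linearly normal, it appears in Table~\ref{table} by Fujita's classification of polarized manifolds of $\Delta$-genus one \cite[Chapter I]{Fuj}. Otherwise it is an isomorphic projection of a smooth variety of minimal degree, which is a scroll or the Veronese surface \cite{EH}. Smooth members of different families are distinguished by dimension, degree, sectional genus, Picard number and the divisibility of the canonical class. Hence the family of $X$ is the unique component of the Hilbert scheme through $[X]$. Now apply Theorems~\ref{thm:main} and~\ref{thm:projections} and Corollary~\ref{cor:scrolls}.
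\end{proof}

\subsection{Organization of paper}
Sections~\ref{sec:5} and~\ref{sec:6} treat degrees $5$ and $6$. Section~\ref{sec:two} explains how to gain two points on passing from a hyperplane section to the variety. Section~\ref{sec:789} treats degrees $9$, $8$ and $7$, and Section~\ref{sec:proj} proves Theorem~\ref{thm:projections}. Section~\ref{sec:questions} lists what remains open. Appendix~\ref{app} reduces every incidence problem to the function $f$.

\subsection{Notation and conventions}
The ground field $k$ is algebraically closed, of arbitrary characteristic. We write $\bp^{n+c}=\bp V$ for the space of lines in $V$, and $Q$ for the tautological quotient bundle on a projective space or Grassmannian. For smooth $X\subset\bp V$, let $\hT_pX\subset V$ be the affine tangent space at $p$, and put $M_X=N_X(-1)$. There are exact sequences
\begin{equation}\label{eq:euler}
0\to\hT X\to V\otimes\so_X\to M_X\to0,\qquad 0\to\so_X(-1)\to\hT X\to T_X(-1)\to0 .
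\end{equation}
For a del Pezzo manifold or an elliptic normal curve, they give $\det M_X=\so_X(2)$. If $Y=X\cap H$ is a transverse hyperplane section, then $N_Y$ denotes its normal bundle in $H$, so that $N_Y=N_X|_Y$.

By semicontinuity, $h^0_m(\sce)\le h^0(\sce\otimes\sci_\Gamma)$ for any set $\Gamma$ of $m$ distinct points. The difference $h^0_m(\sce)-h^0_{m+1}(\sce)$ is the rank of the subsheaf generated by the sections vanishing at $m$ general points. It is therefore nonincreasing in $m$, and at most the rank of $\sce$.

\section{Degree 5 del Pezzos}\label{sec:5}

We induct on the dimension, using the following lemma.

\begin{lemma}\label{lem:horace}
Let $Y$ be a transverse hyperplane section of a smooth irreducible variety $X$ of dimension at least $2$. Suppose $h^0_m(N_Y)=a$ and $h^0_{m+1}(N_Y)=0$. For a general $p\in Y$, there is an $a$-dimensional subspace $A\subset M_X|_p$ such that, for every set $\Delta$ of $j$ points of $X\setminus Y$,
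\[
h^0_{m+1+j}(N_X)\le\dim\{s\in H^0(M_X\otimes\sci_\Delta):s(p)\in A\}.
\]
\end{lemma}

\begin{proof}
Let $h$ be the equation of the hyperplane, and trivialize $\so(1)$ near $p$. Choose a set $\Gamma$ of $m$ general points of $Y$. Evaluation at $p$ is injective on $H^0(N_Y\otimes\sci_\Gamma)$. Let $A$ be its image.

Put $R=H^0(N_X\otimes\sci_{\Gamma\cup\Delta})$. The sections in $R$ that vanish on $Y$ form the subspace $R_0=h\cdot H^0(M_X\otimes\sci_\Delta)$. Let $\sigma_1,\dots,\sigma_b$ be a basis of a complement to $R_0$. Their values at $p$ are independent and lie in $A$. Choose $s_1,\dots,s_e\in H^0(M_X\otimes\sci_\Delta)$ whose values at $p$ are independent modulo $A$, with $e$ maximal.

The $\sigma_i$ and $s_l$ are independent at $p$. Hence the $\sigma_i$ and $hs_l$ are independent at a general point of $X$. Such a point imposes at least $b+e$ conditions on $R$, which leaves dimension at most $\dim R_0-e$. This is the asserted bound.
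\end{proof}

Let $\dim W=5$. For $\Gr(2,W)\subset\bp(\wedge^2W)$ we have $M=\wedge^2Q$, whose fiber at $U$ is $\wedge^2W/(U\wedge W)$.

\begin{lemma}\label{lem:wedge}
Let $U_0,\dots,U_5\subset W$ be general $2$-dimensional subspaces, and regard the elements of $\wedge^2W$ as sections of $M$.
\begin{enumerate}
\item Those vanishing at $U_1,U_2$ form a $4$-dimensional space, which surjects onto $M|_{U_0}$.
\item For $i=3,4,5$, those vanishing at $U_1,U_2,U_i$ are the multiples of one element $\omega_i$. The values of $\omega_3,\omega_4,\omega_5$ form a basis of $M|_{U_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space in (1) is $U_1\wedge U_2$. For general $U$, the images of $U_1,U_2$ in $W/U$ are distinct planes, so $U_1\wedge U_2\to\wedge^2(W/U)$ is onto. Its kernel is spanned by $u_1\wedge u_2$, where $u_j\in U_j$ and $u_1+u_2$ spans $U\cap(U_1+U_2)$. As $U$ varies, these elements span $U_1\wedge U_2$. This proves both parts.
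\end{proof}

Let $X\subset\bp^{n+3}$ be a general linear section of $\Gr(2,W)$ of dimension $n$, with $1\le n\le6$. Any $n+4$ general points of the Grassmannian span a $\bp^{n+3}$. So up to $n+4$ general points of a general $X$ are general points of the Grassmannian.

\begin{lemma}\label{lem:quintic}
The family of such $X$ has dimension at least $10n+15$, and $H^0(M_X)=\wedge^2W$.
\end{lemma}

\begin{proof}
The linear maps $V\to\wedge^2W$ depend on $10(n+4)$ parameters. The Grassmannian is arithmetically Cohen--Macaulay, so the five Pl\"ucker quadrics restrict to a basis of $H^0(\sci_X(2))$. The surjection $H^0(\sci_X(2))\otimes\so_X\to N_X^\vee(2)$ is thereby identified with $W\otimes\so_X\to Q|_X$. Hence $X\subset\bp V$ determines its map to the Grassmannian up to $\PGL(W)$, and the linear map up to $25$ parameters. This gives the first claim.

By Lemma~\ref{lem:wedge}, no nonzero element of $\wedge^2W$ vanishes at four general points. So $\wedge^2W$ injects into $H^0(M_X)$. Next, $M_X(-1)=Q^\vee|_X$ has no sections, since three general $2$-dimensional subspaces span $W$. Cutting by hyperplanes therefore gives $h^0(M_X)\le h^0(M_E)$, where $E$ is a curve section. By \eqref{eq:euler}, a section of $M_E^\vee$ is a linear form vanishing on $E$. Thus $h^1(M_E)=0$ and $h^0(M_E)=\deg M_E=10$.
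\end{proof}

\begin{theorem}\label{thm:5}
We have $D=10n+15$ and $h^0_m(N_X)=\max\{0,D-3m\}$ for all $m$. In particular, quintic del Pezzo manifolds satisfy strong interpolation.
\end{theorem}

\begin{proof}
Elliptic normal quintics form a family of dimension $25$. So for $n=1$, Lemma~\ref{lem:quintic} shows that $X$ is general among them, and Theorem~\ref{thm:LV} applies.

Let $n\ge2$, and write $10n+5=3m+a$ with $0\le a\le2$. By induction, Lemma~\ref{lem:horace} applies to a general hyperplane section. It gives a general point $p=U_0$ of $X$ and a proper subspace $A\subset M_X|_p$ of dimension $a$. Choose general points $U_1,\dots,U_5\in X$. Since $n+4\ge6$, Lemma~\ref{lem:wedge} applies to these six points.

Taking $\Delta=\{U_1,U_2\}$ gives
\[
h^0_{m+3}(N_X)\le a+1=10n+15-3(m+3).
\]
One of the $\omega_i(p)$ lies outside $A$, and taking $\Delta=\{U_1,U_2,U_i\}$ gives $h^0_{m+4}(N_X)=0$. Each point imposes at most three conditions, and $h^0(N_X)\ge D\ge10n+15$. The formulas follow.
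\end{proof}

\section{Degree 6 del Pezzos}\label{sec:6}

For a Segre variety $\bp W_1\times\bp W_2$, the affine tangent space at $u\otimes v$ is $u\otimes W_2+W_1\otimes v$. Hence $M=Q\boxtimes Q$ and $N=T\boxtimes T$.

\begin{lemma}\label{lem:grid}
Let $\Gamma_1\subset\bp^a$ and $\Gamma_2\subset\bp^b$ consist of $a+2$ and $b+2$ points in linearly general position. No nonzero section of the normal bundle of $\bp^a\times\bp^b$ vanishes on $\Gamma_1\times\Gamma_2$.
\end{lemma}

\begin{proof}
A matrix having every point of $\Gamma_1$ as an eigenvector is scalar. So evaluation on $\Gamma_1$ is injective on $H^0(T_{\bp^a})$, and likewise for $\Gamma_2$. Take the tensor product of these two injections.
\end{proof}

The sextic del Pezzo surface $S$ is a hyperplane section both of $(\bp^1)^3$ and of $\Fl\subset\bp W_1\times\bp W_2$, where $\dim W_i=3$.

\begin{lemma}\label{lem:sextic}
\begin{enumerate}
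\item For $X=(\bp^1)^3$, the map $H^0(M_X)\to M_X|_y\oplus M_X|_z$ is an isomorphism whenever $y$ and $z$ differ in all three coordinates.
\item We have $H^0(M_{\Fl})=W_1\otimes W_2$ and $h^0(M_S)\le10$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the bundles $\so_X(-1)$ and $T_X(-1)$ have no cohomology, so $H^0(M_X)=V$ by \eqref{eq:euler}. In a suitable tensor basis,
\[
\hT_yX=\langle e_{000},e_{100},e_{010},e_{001}\rangle,\qquad \hT_zX=\langle e_{111},e_{011},e_{101},e_{110}\rangle .
\]
These subspaces are complementary.

For (2), on $\bp^2$ we have $Q(-1)=\Omega(1)$ and $Q(-2)=\Omega$. So on $\bp^2\times\bp^2$, the bundle $M(-1)$ has no cohomology, and $h^2(M(-2))=1$. The restriction sequences give $H^0(M_{\Fl})=H^0(M)=W_1\otimes W_2$ and $h^1(M_{\Fl}(-1))=1$. Hence $h^0(M_S)\le10$.
\end{proof}

\begin{theorem}\label{thm:6}
Each of the four sextic del Pezzo manifolds $X$ has $h^0_q(N_X)=r$ and $h^0_{q+1}(N_X)=0$. In particular, each satisfies strong interpolation.
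\end{theorem}

\begin{proof}
Since $h^0(N_X)\ge D$, upper bounds suffice. Lemma~\ref{lem:grid} settles $\bp^2\times\bp^2$, where $q=16$.

\emph{The surface.} A general elliptic normal sextic $E$ is a hyperplane section of $S$; see Lemma~\ref{lem:extend} below. By Theorem~\ref{thm:LV}, $h^0_9(N_E)=0$ and $h^0_3(M_E)=0$. Placing nine points on $E$ gives $h^0_{9+j}(N_S)\le h^0_j(M_S)$.

By Lemma~\ref{lem:sextic}(1), two general points impose eight conditions on $H^0(M_S)$. Thus $h^0_2(M_S)\le2$. A section of $M_S$ vanishing at three general points vanishes on a general hyperplane section through them, and so is zero. Therefore $h^0_{11}(N_S)=2$ and $h^0_{12}(N_S)=0$.

For either threefold, we can now apply Lemma~\ref{lem:horace} with $Y=S$, $m=11$ and $\dim A=2$.

\emph{The threefold $(\bp^1)^3$.} By Lemma~\ref{lem:sextic}(1), the bound is $2$ when $\Delta$ is one general point and $0$ when $\Delta$ is two general points.

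\emph{The threefold $\Fl$.} Write $p=u\otimes v$, so that $M|_p=(W_1/u)\otimes(W_2/v)$. The rational map $\Fl\dashrightarrow\bp(W_1/u)\times\bp(W_2/v)$ is dominant. Let $y=u_1\otimes v_1$ and $z=u_2\otimes v_2$ be general points of $\Fl$.

The sections vanishing at $y$ form the $5$-dimensional space $u_1\otimes W_2+W_1\otimes v_1$. Its image in $M|_p$ is the kernel of a general rank one functional. Such functionals span the dual of $M|_p$, so the image does not contain $A$. Hence $s(p)\in A$ imposes two conditions, and $h^0_{13}(N_{\Fl})\le3$.

The sections vanishing at $y$ and $z$ are spanned by $u_1\otimes v_2$ and $u_2\otimes v_1$. Their values at $p$ are two general rank one tensors, which are independent modulo $A$. Hence $h^0_{14}(N_{\Fl})=0$.
\end{proof}

\section{Interlude: Two more points}\label{sec:two}

The projective transformations that fix a hyperplane pointwise move a variety without changing its hyperplane section. We use them to pass the variety through two additional points.

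\begin{lemma}\label{lem:two}
Let $\sch$ be a family with $n\ge2$, let $H\subset\bp V$ be a hyperplane, and let $\Gamma\subset H$ be a general set of $m$ points. Suppose there is an irreducible subvariety $\Sigma\subset H$ such that, for general $p\in\Sigma$, some smooth member $X$ has the following properties:
\begin{enumerate}
\item $X$ is transverse to $H$ and contains $\Gamma\cup\{p\}$;
\item the affine cone over $X$ maps dominantly to $V/(\hT_p\Sigma+\hT_pX)$.
\end{enumerate}
Then some member of $\sch$ contains $m+2$ general points of $\bp V$.

Condition \textup{(2)} is automatic if $X$ is nondegenerate and the quotient has dimension at most $2$. The quotient always has dimension at most the codimension of $\Sigma$ in $H$.
\end{lemma}

\begin{proof}
Let $\scf$ be the locus of smooth members that are transverse to $H$ and contain $\Gamma$. It is a general fiber of a dominant map to $H^m$ from an irreducible variety of dimension $D+(n-1)m$. So it has pure dimension $D-cm$.

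Fix $y\notin H$. We claim that the members of $\scf$ through $y$ sweep out a dense subset of $\bp V$. Granting this, the members of $\scf$ through two general points form a nonempty locus of dimension $D-c(m+2)$. Lemma~\ref{lem:f} then gives $f(m+2)=D-c(m+2)$, and the conclusion follows.

Suppose a nonzero form $\Phi$ vanishes on all members of $\scf$ through $y$. Choose $p\in\Sigma$ so general that $\Sigma$ is smooth at $p$, and the multiplicity of $\Phi$ at $p$ equals its order of vanishing along $\Sigma$. The lowest order term of $\Phi$ at $p$ is then a nonzero homogeneous polynomial $\Phi_0$ on $V/\hT_p\Sigma$, which we regard as a polynomial on $V$. It vanishes on the affine tangent space at $p$ of any smooth variety through $p$ on which $\Phi$ vanishes.

Take $X$ as in the statement. Let $h$ be the equation of $H$, put $\hH=\ker h$, and choose $\tau\in\hT_pX$ with $h(\tau)=1$. Represent points outside $H$ by vectors on which $h=1$. For $x\in X\setminus H$ and $t\in k^\times$, define
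\[
g(v)=v+h(v)(ty-x).
\]
This automorphism fixes $\hH$ pointwise and sends $x$ to $ty$. So $gX$ is a member of $\scf$ through $y$ and $p$. Consequently $\Phi_0$ vanishes on
\[
K+k(\tau-x+ty),\qquad\text{where }K=\hT_p\Sigma+(\hT_pX\cap\hH).
\]
Letting $t$ vary, we see that it vanishes on $K+k(\tau-x)+ky$. The isomorphism
\[
\hH/K\cong V/(\hT_p\Sigma+\hT_pX)
\]
sends $\tau-x$ to $-x$. By (2), the subspaces $K+k(\tau-x)$ therefore have dense union in $\hH$. Hence $\Phi_0$ vanishes on $\hH\oplus ky=V$, a contradiction.

The same isomorphism gives the bound on the dimension of the quotient. Finally, an irreducible cone that spans a vector space of dimension at most $2$ is dense in it.
\end{proof}

We will combine this with a classical fact.

\begin{lemma}\label{lem:extend}
Let $E\subset H\subset\bp^d$ be an elliptic normal curve of degree $6\le d\le9$. Each family of del Pezzo surfaces of degree $d$ has a smooth member meeting $H$ transversely in $E$.

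When the surface is $\bp^2$ or a blowup of it, let $\ell$ be the class of a line. For $d=7$ we may take $\ell|_E$ to be a general element of $\Pic^3E$. For $d=9$ we may take it to be any cube root of $\so_E(1)$.
\end{lemma}

\begin{proof}
Let $L$ be the hyperplane class of $E$. Choose $\ell\in\Pic^3E$ general if $d<9$, and with $3\ell=L$ if $d=9$. Embed $E$ in $\bp^2$ by $|\ell|$. A general divisor in $|3\ell-L|$ consists of $9-d$ distinct points, which are not collinear if $d=6$. Blow them up. For $\F_0$, choose distinct classes $\phi_1,\phi_2$ of degree $2$ with $2(\phi_1+\phi_2)=L$. These embed $E$ in $\bp^1\times\bp^1$.

In each case $E$ is an anticanonical curve, and the anticanonical system restricts onto $|L|$. So a hyperplane section of the anticanonical model is projectively equivalent to $E\subset H$.
\end{proof}

\section{Degrees 9, 8 and 7}\label{sec:789}

\subsection{Weak interpolation for surfaces of degrees 9 and 8}

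In characteristic zero, the next proposition is proved in \cite{LP} by other methods.

\begin{proposition}\label{prop:weak}
For $d=8,9$, each family of del Pezzo surfaces of degree $d$ has a member through $d+4$ general points of $\bp^d$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a general set of $d+2$ points in a hyperplane $H$. By Theorem~\ref{thm:LV}, the family of elliptic normal curves in $H$ has $f(d+2)=4$ and $f(d+3)=0$. So the configurations of $d+3$ points on such curves dominate $H^{d+2}$, with general fiber of pure dimension $5$. Let $\Sigma\subset H$ be the closure of a component of the fiber over $\Gamma$. For general $p\in\Sigma$, the set $\Gamma\cup\{p\}$ lies on a general elliptic normal curve $E$.

If $d=8$, then $\Sigma$ has codimension $2$ in $H$. Lemmas~\ref{lem:two} and~\ref{lem:extend} finish the proof.

Let $d=9$, and put $K=\hT_p\Sigma+\hT_pE$. We are done in the same way unless $K$ has codimension $3$ in $\hH$, so assume that it does. Projection from $K$ defines a map $\psi\colon E\to\bp^2$.

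The bundle $\so_E(1)$ has at least three cube roots, even in characteristic $3$, since a general $E$ is ordinary. For each cube root $\ell$, choose a surface $X_\ell\cong\bp^2$ as in Lemma~\ref{lem:extend}. Projection from $\hT_p\Sigma+\hT_pX_\ell$ gives a rational map $X_\ell\dashrightarrow\bp^2$ extending $\psi$. It is defined by a net of plane cubics singular at $p$. By Lemma~\ref{lem:two}, it suffices to show that this map is dominant for some $\ell$.

Suppose it is not dominant for a given $\ell$. Its image is then a plane curve of degree $a\ge2$, with normalization $\bp^1$. The map to $\bp^1$ is given by coprime forms $u,v$ of some degree $b$. The net is a fixed factor times a net of binary forms of degree $a$ in $u,v$ without common zero. Thus $ab\le3$. It follows that $b=1$ and that the fixed factor has degree at most $1$. Since all members of the net are singular at $p$, we must have $u(p)=v(p)=0$.

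So $\psi$ is the double cover given by $|\ell-p|$, followed by the normalization map of $\psi(E)$. This determines $\ell$ from $\psi$. But $\psi$ does not depend on $\ell$. Hence dominance fails for at most one cube root.
\end{proof}

\subsection{Strong interpolation for the surfaces}

From now until the end of this section, $\dim W=4$. Let $\Sym_2W\subset W\otimes W$ be the space of symmetric tensors. Write $y^2=y\otimes y$ and $y\cdot z=y\otimes z+z\otimes y$. The Veronese threefold $\nu_2(\bp W)\subset\bp(\Sym_2W)$ has affine tangent space $ky^2+y\cdot W$ at $y$. Hence its twisted normal bundle is $M=\Sym_2Q$. On a twisted cubic $C\cong\bp^1$ we have $Q|_C\cong\so_{\bp^1}(1)^3$, and so
\begin{equation}\label{eq:cubic}
\Sym_2Q|_C\cong\so_{\bp^1}(2)^6 .
\end{equation}

Fix $x\in\bp W$. Projection from $x^2$ embeds $B=\Bl_x\bp W$ in $\bp(\Sym_2W/x^2)$ as the del Pezzo threefold of degree $7$. Let $\pi\colon B\to\bp(W/x)$ be the natural $\bp^1$-bundle, and let $\ell$ be the pullback of the class of a line.

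The strict transform $S$ of a smooth quadric through $x$ is a hyperplane section of $B$. It is the del Pezzo surface of degree $7$, and $\pi|_S$ contracts two curves $e_1,e_2$. Choose general curves $C_i\in|2\ell-e_i|$. They are strict transforms of twisted cubics through $x$. They have degree $5$ in $\bp^7$ and meet transversely in four points. Moreover $\so_S(C_1+C_2)=\so_S(1)\otimes\so_S(\ell)$.

\begin{proposition}\label{prop:7}
We have $h^0_{11}(N_S)=4$ and $h^0_{12}(N_S)=0$.
\end{proposition}

\begin{proof}
The surjection $\Sym_2W\otimes\so_{C_i}\to M_B|_{C_i}$ kills the affine tangent bundle of $\nu_2(\bp W)$ away from $x$, hence everywhere on $C_i$. By \eqref{eq:cubic}, the bundle $M_S|_{C_i}=M_B|_{C_i}$ is a quotient of $\so_{\bp^1}(2)^6$. It has rank $5$ and degree $10$, so it is $\so_{\bp^1}(2)^5$. Therefore $N_S|_{C_i}\cong\so_{\bp^1}(7)^5$.

Place eight points on $C_1$ and four on $C_2\setminus C_1$. A section of $N_S$ vanishing at these points vanishes on $C_1$. It then has eight zeros on $C_2$, and vanishes there too. So it comes from a section of $M_S(-\ell)$.

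Let $E$ be a general hyperplane section of $S$. By Lemma~\ref{lem:extend}, $M_E(-\ell)$ is the twist of $N_E$ by a general line bundle of degree $-10$. It has no sections, by Theorem~\ref{thm:LV}. These curves cover a dense subset of $S$, so $H^0(M_S(-\ell))=0$. This proves $h^0_{12}(N_S)=0$.

The Euler and normal sequences give $h^0(N_S)=63-\chi(T_S)=59$. The numbers of conditions imposed by twelve successive general points are nonincreasing, are at most $5$, and sum to $59$. So they are $5,\dots,5,4$.
\end{proof}

\begin{theorem}\label{thm:789}
Del Pezzo surfaces of degrees $7$, $8$ and $9$ satisfy strong interpolation.
\end{theorem}

\begin{proof}
By \eqref{eq:goal} and Propositions~\ref{prop:weak} and~\ref{prop:7}, it remains to show that $f(13)=0$ in degree $8$. Let $X$ be a surface of either type, and let $p_0,\dots,p_{12}$ be general points on it. Take coordinates with $p_0=(0:\dots:0:1)$. Projection from $p_0$ maps $X$ to a smooth del Pezzo surface $S\subset\bp^7$, and sends $p_1,\dots,p_{12}$ to general points of $S$. By Proposition~\ref{prop:7}, $S$ is isolated among the surfaces through these twelve points. Hence every member $X'$ near $X$ that contains all the $p_i$ also projects to $S$.

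Such an $X'$ is the image of $S$ under a map $(tz_0:\dots:tz_7:w)$. Here the $z_i$ are the coordinates of $\bp^7$, $t$ is a fixed equation of one of the three lines $e\subset S$, and $w$ lies in the $9$-dimensional space $H^0(\so_S(1)\otimes\so_S(e))$. Passing through $p_1,\dots,p_{12}$ prescribes the values of $w$ at twelve general points, and so determines $w$. There are thus only finitely many $X'$.
\end{proof}

\subsection{The threefold of degree 8}

We use the curve from \cite{Sha}. The next lemma allows us to count square roots as a set, so that characteristic $2$ causes no difficulty.

\begin{lemma}\label{lem:rigid}
Let $X$ be a smooth member of a family, let $C\subset X$ be a reduced curve, and let $\Gamma\subset C$ be finite. Suppose no nonzero section of $N_X|_C$ vanishes on $\Gamma$. Then every member near $X$ that contains $\Gamma$ contains $C$.
\end{lemma}

\begin{proof}
Otherwise there is a flat deformation $\mathscr X$ of $X$ over a discrete valuation ring $R$ with residue field $k$, which contains $\Gamma_R$ but not $C_R$. Let $t$ be a uniformizer. The restriction map $\sci_{\mathscr X}\to\so_{C_R}$ is nonzero. Divide it by the highest possible power of $t$ and reduce modulo $t$. By flatness, the result is a nonzero homomorphism $\sci_X\to\so_C$, that is, a nonzero section of $N_X|_C$. It vanishes on $\Gamma$, because the equations of $\mathscr X$ vanish on $\Gamma_R$. This is a contradiction.
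\end{proof}

Apply the Cremona transformation $(x_i)\mapsto(1/x_i)$ of $\bp^3$ to two general lines. The images are twisted cubics $C',C''$. They meet only at the four coordinate points, with distinct tangent lines there. So $C=C'\cup C''$ is a nodal curve of degree $6$ and arithmetic genus $3$. It has three properties that we need.
\begin{enumerate}
\item[(a)] $C$ lies on no quadric. Indeed, the transformation preserves the system of quadrics through the coordinate points. The quadrics containing two skew lines form a $4$-dimensional vector space, so none of them contains four further general points.
\item[(b)] A line bundle of degree $3$ on both components has at most four independent sections. Indeed, a section vanishing on $C'$ has four zeros on $C''$.
\item[(c)] Let $\Gamma$ consist of nine points of $C'$ and five points of $C''\setminus C'$. If a bundle on $C$ restricts to a sum of copies of $\so_{\bp^1}(8)$ on both components, then no nonzero section vanishes on $\Gamma$.
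\end{enumerate}

\begin{theorem}\label{thm:v2}
The threefold $\nu_2(\bp^3)$ satisfies strong interpolation.
\end{theorem}

\begin{proof}
We show that $f(14)=0$. By \eqref{eq:cubic}, property (c) applies to the normal bundle. By Lemma~\ref{lem:rigid}, it suffices to show that only finitely many Veronese threefolds $X'$ contain $\nu_2(C)$.

Each $X'\cong\bp^3$ gives a square root $L=\so_{\bp^3}(1)|_C$ of the hyperplane bundle of $\nu_2(C)$. There are finitely many square roots, since $\Pic^0C$ is a torus. By (a), the curve $\nu_2(C)$ spans $\bp^9$, so it lies on no quadric of $X'\cong\bp^3$. By (b), we may therefore identify $X'$ with $\bp(H^0(L)^\vee)$. The ten quadrics embedding $X'$ in $\bp^9$ are determined by their restrictions to $C$. Hence $L$ determines $X'$.
\end{proof}

\subsection{The threefold of degree 7}

In characteristic $2$ we need the fact that the cubics through fifteen general points of $\bp^3$ have no linear syzygy; compare \cite{Bal}. We give a proof valid in any characteristic.

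\begin{lemma}\label{lem:omega}
We have $h^0_{15}(\Omega_{\bp^3}(4))=0$.
\end{lemma}

\begin{proof}
A section of $\Omega(4)$ is a tuple of cubics $(F_0,\dots,F_3)$ with $\sum x_iF_i=0$. The bundle restricts to $\so_{\bp^1}(8)^3$ on a twisted cubic. By (c), it suffices to show that there is no linear syzygy among the cubics containing $C$ and a general point $y$.

By (a), (b) and Riemann--Roch, $H^1(\so_C(1))=0$ and $H^1(\sci_C(2))=0$. So $\sci_C$ is $3$-regular. The ideal of $C$ is therefore generated by a $4$-dimensional space $I_3$ of cubics. It contains $13$ independent quartics, so the linear syzygies form a $3$-dimensional space. On the blowup of $\bp^3$ along $C$, the system $I_3$ is basepoint free, with top self-intersection
\[
27-9\deg C+\deg N_{C/\bp^3}=27-54+28=1 .
\]
It thus defines a dominant map to $\bp^3$, and the cubics through $y$ form a general hyperplane of $I_3$.

The entries of a nonzero syzygy span a subspace of $I_3$ of dimension at least $3$. Otherwise two independent cubics in $I_3$ would have a common quadratic factor. This factor would vanish on $C$, contrary to (a). So each point of the projective plane of syzygies has its entries in at most one hyperplane of $I_3$. The hyperplanes form a $\bp^3$, so a general one does not arise in this way.
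\end{proof}

\begin{theorem}\label{thm:B}
The threefold $B=\Bl_x\bp^3$ satisfies strong interpolation.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:v2}, a Veronese threefold passes through $14$ general points of $\bp^9$. Projecting from one of them gives weak interpolation for $B$. It remains to show that $h^0_{14}(N_B)=0$. Put $V=\Sym_2W/x^2$.

\emph{Characteristic different from $2$.} The bundles $\so_B(-1)$ and $\pi^*T_{\bp^2}\otimes\so_B(-1)$ have no cohomology on the fibers of $\pi$. The relative tangent bundle is $T_\pi=\so_B(2)\otimes\so_B(-3\ell)$, and $\pi_*\so_B(1)=\so(1)\oplus\so(2)$. So $T_\pi\otimes\so_B(-1)$ has the cohomology of $\so_{\bp^2}(-2)\oplus\so_{\bp^2}(-1)$, which is zero. By \eqref{eq:euler}, $H^0(M_B)=V$.

Apply Lemma~\ref{lem:horace} to $S\subset B$, with $m=11$. By Proposition~\ref{prop:7}, $A$ is a hyperplane in $M_B|_p$. The sections of $M_B$ vanishing at two general points $y,z$ form the space $\hT_yB\cap\hT_zB$, which is spanned by $y\cdot z$. These products span $V$, and $V$ surjects onto $M_B|_p$. So for general $y,z$, the value of $y\cdot z$ at $p$ is not in $A$. Hence $h^0_{14}(N_B)=0$.

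\emph{Characteristic $2$.} Now the products $y\cdot z$ span only a copy of $\wedge^2W$. There is an exact sequence
\[
0\to\wedge^2W\to V\to(W/x)^{(2)}\to0 ,
\]
where $(W/x)^{(2)}$ is the Frobenius twist, and $y^2$ maps to the class of $y$ in this twist. Let $G$ be the pullback to $B$ of the Frobenius pullback of $Q_{\bp(W/x)}$. Thus
\begin{equation}\label{eq:G}
0\to\so_B(-2\ell)\to(W/x)^{(2)}\otimes\so_B\to G\to0 .
\end{equation}
The map $V\otimes\so_B\to G$ kills $\hT B$, so it factors through $M_B$.

We first show that $h^0_{14}(G\otimes\so_B(1))=0$. The map $\pi$ sends each $C_i\subset S$ isomorphically onto a conic, on which $Q$ restricts to $\so_{\bp^1}(1)^2$. So $G\otimes\so_B(1)$ restricts to $\so_{\bp^1}(7)^2$ on $C_i$. A section vanishing at the twelve points used in Proposition~\ref{prop:7} therefore vanishes on $C_1\cup C_2$. By \eqref{eq:G}, $H^0(S,G(-\ell))=0$, so the section vanishes on $S$. It then comes from $H^0(B,G)=(W/x)^{(2)}$. No nonzero element of this space vanishes at two general points, which proves the claim.

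Now let $\sigma\in H^0(N_B)$ vanish at $14$ general points. Since $H^1(\so_B)=H^1(T_B)=0$, it lifts to an element $\varphi$ of $H^0(V\otimes\so_B(1))=\operatorname{End}V$. By the claim, its image in $G\otimes\so_B(1)$ is zero. So the composite of $\varphi$ with $V\to(W/x)^{(2)}$ comes from a section of $\so_B(1)\otimes\so_B(-2\ell)$. This is the line bundle of the exceptional divisor, and its space of sections is one-dimensional. The identity of $V$ gives a nonzero element of that space, and induces the zero section of $N_B$. After subtracting a multiple of the identity, we may thus assume that $\varphi(V)\subset\wedge^2W$.

The quadratic map $y\mapsto\varphi(y^2)$ now defines a section $\omega$ of $(\wedge^2Q)(2)\cong\Omega(4)$ on $\bp W$, which vanishes at $x$. For $y\ne x$, the map
\[
\wedge^2(W/y)\to\Sym_2(W/y)/x^2=M_B|_y
\]
is injective and sends $\omega(y)$ to $\sigma(y)$. So $\omega$ vanishes at fifteen general points. By Lemma~\ref{lem:omega} it is zero, and hence so is $\sigma$.
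\end{proof}

\section{Projections of varieties of minimal degree}\label{sec:proj}

\subsection{The projected Veronese surface}

\begin{proof}[Proof of Theorem~\ref{thm:projections}(1)]
The family has dimension $5\cdot6-9=21$ and $c=2$. Thus $q=10$ and $r=1$, and it suffices to pass a member through ten general points.

By Theorem~\ref{thm:LV}, eight general points of a hyperplane $H\subset\bp^4$ lie on a smooth rational quartic $\Sigma$. This curve has codimension $2$ in $H$. By Lemma~\ref{lem:two}, we need only realize it as a transverse hyperplane section of a smooth member.

The curve $\Sigma$ is the projection of a rational normal quartic $\Sigma'\subset\bp^4$ from a point $z$ lying on no secant or tangent line. Realize $\Sigma'$ as a hyperplane section of a Veronese surface in $\bp^5$. Every secant or tangent line of the surface lies in the plane of one of its conics. That plane meets $\bp^4$ in a secant or tangent line of $\Sigma'$, so it misses $z$. Hence projection from $z$ embeds the surface, and the image has $\Sigma$ as a transverse hyperplane section.
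\end{proof}

\subsection{Projected scrolls}

We recall the structure of projected scrolls \cite{BS,Par}, with a proof valid in any characteristic. On a scroll, $H$ denotes the hyperplane class and $R$ the class of a ruling.

\begin{lemma}\label{lem:scroll}
Let $X\subset\bp^{n+c}$ be a projected scroll of dimension $n\ge2$. Then $c\ge n+1$, and $X$ determines a smooth rational normal scroll $Y$ of dimension $n+1$ and degree $c$ with $X\in|H+2R|$. Conversely, on any such $Y$, a general member of $|H+2R|$ is a projected scroll that determines $Y$. This linear system has dimension $c+3n+2$.
\end{lemma}

\begin{proof}
The ruling of $X$ gives an exact sequence
\[
0\to\sck_X\to V^\vee\otimes\so_{\bp^1}\to\sce_X\to0 ,
\]
where $\sce_X$ has rank $n$ and degree $c+2$. The bundle $\sck_X$ has rank $c+1$. It has no sections, since $X$ is nondegenerate. So $\sck_X\cong\so(-1)^c\oplus\so(-2)$. Let $\sce_Y$ be the quotient of $V^\vee\otimes\so$ by the canonical subbundle $\so(-1)^c$. It has rank $n+1$ and degree $c$, it satisfies $H^0(\sce_Y)=V^\vee$, and it fits in a sequence
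\begin{equation}\label{eq:scroll}
0\to\so(-2)\to\sce_Y\to\sce_X\to0 .
\end{equation}

Suppose $\sce_Y$ has a trivial quotient, corresponding to a vector $v\in V$. The composite $\so(-2)\to\so$ vanishes on a subscheme of length $2$, and over this subscheme the rulings of $X$ contain $[v]$. This is impossible because $X$ is embedded. So the globally generated bundle $\sce_Y$ is ample. Hence $c\ge n+1$, and $\sce_Y$ defines a smooth rational normal scroll $Y$. By \eqref{eq:scroll}, $X\in|H+2R|$.

Conversely, a general section of $\sce_Y(2)$ vanishes nowhere and gives a sequence \eqref{eq:scroll}. The corresponding $\sck_X$ is an extension of $\so(-2)$ by $\so(-1)^c$. So $X$ is a nondegenerate smooth scroll of degree $c+2$, and the construction above recovers $Y$. Finally, $h^0(\sce_Y(2))=c+3(n+1)$.
\end{proof}

Let $\sch$ be the family of projected scrolls $X$, and let $\scg$ be the family of the scrolls $Y$. Put $b=c+3n+2$. By Theorem~\ref{thm:Lan} and Lemma~\ref{lem:scroll},
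\begin{equation}\label{eq:dims}
\begin{aligned}
D'&:=\dim\scg=c^2+(2n+2)c-3=(c-1)(c+2n+3)+2n,\\
D&=D'+b=c(c+2n+3)+3n-1 .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:scrollf}
For the family $\sch$ and every $m$, we have $D-f(m)=\min\{cm,\ D'+m,\ D\}$.
\end{proposition}

\begin{proof}
Consider the triples $(Y,X,\Gamma)$, where $Y\in\scg$ is smooth, $X$ is any member of $|H+2R|$, and $\Gamma\in X^m$. This space is flat over the irreducible space of pairs $(Y,X)$, with irreducible general fiber. So it is irreducible.

Suppose $m\le b$. Then any $m$ points of $Y$ lie on some $X$. Hence $\sch$ and $\scg$ have the same variety $Z_m\subset(\bp V)^m$ of configurations, in the notation of Appendix~\ref{app}. By Theorem~\ref{thm:Lan} and Corollary~\ref{cor:equiv},
\[
\dim Z_m=\min\{(n+c)m,\ D'+(n+1)m\}.
\]
Since $D-f(m)=\dim Z_m-nm$ and $D'+m\le D$, the formula holds for $m\le b$.

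For $m>b$ it suffices, by Lemma~\ref{lem:f}, to show that $f(b+1)=0$. We have just found that
\[
f(b)=\max\{0,\ 2n-(n-1)(c-1)\}.
\]
As $c\ge n+1$, this is at most $1$ unless $(n,c)=(2,3)$. Outside that case, Lemma~\ref{lem:f}(3) finishes the proof.

If $(n,c)=(2,3)$, then $Y=\bp^1\times\bp^2$ and $b=11$. The grid of twelve points in Lemma~\ref{lem:grid} lies on three rulings. It therefore lies on a member of $|H+2R|=|\so(3,1)|$. By irreducibility and semicontinuity, a general triple $(Y,X,\Gamma)$ with $m=12$ has $H^0(N_Y\otimes\sci_\Gamma)=0$. So $Y$ is isolated among the scrolls through $\Gamma$. Also, $X$ is the only member of $|H+2R|$ through twelve of its general points. Hence $f(12)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projections}(2)]
By Propositions~\ref{prop:scrollf} and~\ref{prop:criterion}, $\lambda$-interpolation holds if and only if
\[
\sum_{i\in J}\lambda_i\le\min\{c|J|,\ D'+|J|,\ D\}
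\]
for every set of indices $J$. Since $1\le\lambda_i\le c$, these inequalities reduce to $\sum(\lambda_i-1)\le D'$ and $\sum\lambda_i\le D$.
\end{proof}

\begin{corollary}\label{cor:scrolls}
Consider projected scrolls of dimension $n\ge2$ and codimension $c\ge n+1$.
\begin{enumerate}
\item Interpolation, or equivalently strong interpolation, holds if and only if $(n-2)(c-1)\le2n$. That is, $n=2$, or $n=3$ and $c\le7$, or $(n,c)=(4,5)$.
\item The largest number of general points lying on a member is
\[
c+2n+3+\min\left\{\left\lfloor\frac{3n-1}{c}\right\rfloor,\left\lfloor\frac{2n}{c-1}\right\rfloor\right\}.
\]
\item Weak interpolation fails if and only if $n+2\le c\le(3n-1)/2$ or $2n+2\le c\le3n-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:scrollf} and Corollary~\ref{cor:equiv}, interpolation fails exactly when some $m$ satisfies $D'+m<\min\{cm,D\}$. This says that $D'/(c-1)<m<b$. Testing $m=b-1$ and using \eqref{eq:dims} gives (1).

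Part (2) is the case $\lambda=(c^m)$ of the theorem. By (2), weak interpolation fails exactly when some integer $j$ satisfies $2n/(c-1)<j\le(3n-1)/c$. Since $c\ge n+1$, only $j=2$ and $j=1$ can occur. They give the two ranges in (3).
\end{proof}

\begin{example}\label{ex:counter}
Projected threefold scrolls of degree $10$ in $\bp^{11}$ form a family of dimension $144=18\cdot8$. The parameter count predicts one through $18$ general points. But each lies on a fourfold scroll of degree $8$, and those form a family of dimension $125<18\cdot7$. The threefolds pass through $17$ general points, and no more.
\end{example}

\section{Further Questions}\label{sec:questions}

We have not addressed the enumerative part of \cite[Question 1]{LP}.

\begin{question}
For each entry of Table~\ref{table}, how many members contain $q$ general points and meet a general linear space of dimension $c-r$?
\end{question}

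Our classification also concerns only smooth varieties.

\begin{question}
Which components of the Hilbert scheme whose general member is a singular variety of almost minimal degree satisfy interpolation?
\end{question}

For surfaces, Corollary~\ref{cor:classification} does not extend to the next degree. The $2\times2$ minors of a general $2\times3$ matrix, with two linear columns and one quadratic column, define a smooth quintic surface in $\bp^4$. It lies on a unique quadric, which has rank $4$, and moves on it in a $19$-dimensional linear system. Such quadrics depend on $13$ parameters, so the family has dimension $32$. The count predicts $16$ points, but no quadric in $\bp^4$ contains even $15$ general points. This suggests the following form of \cite[Question 4]{LP}.

\begin{question}
For smooth surfaces of degree $d+1$ in $\bp^d$, is every failure of interpolation explained by a scroll containing the surface?
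\end{question}

\appendix
\section{Interpolation in Any Characteristic}\label{app}

In characteristic zero, \cite[Theorem A.7]{LP} compares the notions of interpolation through the normal bundle. We give a comparison that uses only dimensions.

Let $\sch$ be a family, and let $I_m$ be the $m$-fold fiber product of its universal family. It is flat over $\sch$ with irreducible general fiber, so it is irreducible of dimension $D+nm$. Let $Z_m\subset(\bp V)^m$ be its image, which is closed and irreducible. The fiber of $I_m\to Z_m$ over $\Gamma$ is the locus $\sch_\Gamma$ of members containing $\Gamma$. Thus
\[
f(m)=D+nm-\dim Z_m .
\]

\begin{lemma}\label{lem:f}
\begin{enumerate}
\item We have $f(m)\ge\max\{0,D-cm\}$. Moreover, $f(m)=D-cm$ if and only if some member contains $m$ general points.
\item If $\Gamma$ is any set of $m$ distinct points on a smooth member $X$, then
\[
f(m)\le\dim_{[X]}\sch_\Gamma\le h^0(N_X\otimes\sci_\Gamma).
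\]
\item We have $f(m+1)\le\max\{0,f(m)-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $Z_m\subset(\bp V)^m$. The first inequality in (2) is semicontinuity of fiber dimension, and the second is the tangent space bound.

For (3), take $(X,\Gamma)$ general. On each positive dimensional component of $\sch_\Gamma$ through $[X]$, choose a member other than $X$. None of these contains $X$, since they have the same Hilbert polynomial. So a general point of $X$ imposes a nontrivial condition on each such component. Now apply (2).
\end{proof}

We use a theorem of Castillo, Cid-Ruiz, Li, Monta\~no and Zhang \cite[Theorem A]{CCLMZ}, valid in any characteristic. Let $Z$ be an irreducible closed subvariety of a product of $m$ projective spaces, and let $a_1,\dots,a_m$ be nonnegative integers with sum $\dim Z$. Then $Z$ meets a general product of linear spaces of codimensions $a_i$ if and only if
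\[
\sum_{i\in J}a_i\le\dim\operatorname{pr}_J(Z)\qquad\text{for all }J\subset\{1,\dots,m\}.
\]

\begin{proposition}\label{prop:criterion}
A family satisfies $\lambda$-interpolation if and only if $\sum_{i\in J}\lambda_i\le D-f(|J|)$ for every set of indices $J$.
\end{proposition}

\begin{proof}
The family satisfies $\lambda$-interpolation exactly when $Z_m$ meets a general product of linear spaces of codimensions $n+\lambda_i$. We have $\operatorname{pr}_J(Z_m)=Z_{|J|}$, which has dimension $n|J|+D-f(|J|)$. So the inequalities are necessary.

Conversely, assume that they hold. If $\sum\lambda_i<D$, append an entry $1$ to $\lambda$. By Lemma~\ref{lem:f}(3), the inequalities still hold. We may thus assume that $\sum\lambda_i=D$. Then $f(m)=0$ and $\sum(n+\lambda_i)=\dim Z_m$, so the quoted theorem applies.
\end{proof}

\begin{corollary}\label{cor:equiv}
For any family, the following are equivalent:
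\begin{enumerate}
\item strong interpolation;
\item interpolation;
\item $f(q)\le r$ and $f(q+1)=0$;
\item $f(m)=\max\{0,D-cm\}$ for all $m$.
\end{enumerate}
If $r\le1$, they are also equivalent to weak interpolation.
\end{corollary}

\begin{proof}
Clearly (1) implies (2). Proposition~\ref{prop:criterion} and Lemma~\ref{lem:f}(3) show that (2) implies (3). If (3) holds, then some member contains $q$ general points, hence any smaller number of them, and Lemma~\ref{lem:f} gives (4). Proposition~\ref{prop:criterion} shows that (4) implies (1). The last assertion follows from Lemma~\ref{lem:f}(1) and~(3).
\end{proof}

\begin{thebibliography}{CCLMZ20}

\bibitem[AH00]{AH}
J. Alexander and A. Hirschowitz.
An asymptotic vanishing theorem for generic unions of multiple points.
{\em Invent. Math.}, 140:303--325, 2000.

\bibitem[ALY19]{ALY}
A. Atanasov, E. Larson, and D. Yang.
Interpolation for normal bundles of general curves.
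{\em Mem. Amer. Math. Soc.}, 257(1234), 2019.

\bibitem[Bal87]{Bal}
E. Ballico.
Generators for the homogeneous ideal of $s$ general points in $\bp^3$.
{\em J. Algebra}, 106:46--52, 1987.

\bibitem[BS07]{BS}
M. Brodmann and P. Schenzel.
Arithmetic properties of projective varieties of almost minimal degree.
{\em J. Algebraic Geom.}, 16:347--400, 2007.

\bibitem[CCLMZ20]{CCLMZ}
F. Castillo, Y. Cid-Ruiz, B. Li, J. Monta\~no, and N. Zhang.
When are multidegrees positive?
{\em Adv. Math.}, 374:107382, 2020.

\bibitem[Cob22]{Cob}
A. B. Coble.
Associated sets of points.
{\em Trans. Amer. Math. Soc.}, 24:1--20, 1922.

\bibitem[Cos06]{Cos}
I. Coskun.
Degenerations of surface scrolls and the Gromov--Witten invariants of Grassmannians.
{\em J. Algebraic Geom.}, 15:223--284, 2006.

\bibitem[DP24]{DP}
A. Deopurkar and A. Patel.
Counting 3-uple Veronese surfaces.
arXiv:2411.14232, 2024.

\bibitem[EH87]{EH}
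D. Eisenbud and J. Harris.
On varieties of minimal degree (a centennial account).
In {\em Algebraic geometry, Bowdoin, 1985}, Proc. Sympos. Pure Math. 46, pages 3--13. Amer. Math. Soc., 1987.

\bibitem[Fuj90]{Fuj}
T. Fujita.
{\em Classification theories of polarized varieties}.
London Math. Soc. Lecture Note Ser. 155. Cambridge Univ. Press, 1990.

\bibitem[HS96]{HS}
A. Hirschowitz and C. Simpson.
La r\'esolution minimale de l'id\'eal d'un arrangement g\'en\'eral d'un grand nombre de points dans $\bp^n$.
{\em Invent. Math.}, 126:467--503, 1996.

\bibitem[Lan18]{Lan}
A. Landesman.
Interpolation of varieties of minimal degree.
{\em Int. Math. Res. Not. IMRN}, (13):4063--4083, 2018.

\bibitem[LP19]{LP}
A. Landesman and A. Patel.
Interpolation problems: del Pezzo surfaces.
{\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 19:1389--1428, 2019. arXiv:1601.05840.

\bibitem[LV23]{LV}
E. Larson and I. Vogt.
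Interpolation for Brill--Noether curves.
{\em Forum Math. Pi}, 11:e25, 2023.

\bibitem[Par07]{Par}
E. Park.
Smooth varieties of almost minimal degree.
{\em J. Algebra}, 314:185--208, 2007.

\bibitem[Sha24]{Sha}
R. Shang.
Interpolation for degree 2 Veroneses of odd dimension.
arXiv:2411.16672, 2024.

\end{thebibliography}

\end{document}
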